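\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\la{\lambda}
\def\de{\delta}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\ad{\operatorname{ad}}
\begin{document}
\title{Subword counts and the Prouhet--Tarry--Escott problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a word is the multiset of its subsequences of length $k$.
The hybrid deck problem of Gabrys and Milenkovic asks for the least $k$
such that a binary word is determined by its $k$-deck together with one
subsequence obtained by deleting $t$ zeros. We show that for all long
enough words the answer is the least $k$ for which the
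Prouhet--Tarry--Escott problem of degree $k-1$ has no solution of size
$t$. This raises the lower bound from subpolynomial in $t$ to
$\sqrt{2t}$. We express in the same way the least Hamming distance
between two words with equal $k$-decks, and deduce that it is at most
$k^2-k+2$. Both results come from lifting an identity between power
sums to an identity in a free nilpotent group.
\end{abstract}

\section{Introduction}
This article concerns how close two different words can be if they have
the same short subsequences. Words are over the alphabet $\{a,b\}$, with
$a$ playing the role of zero. We write $\binom{x}{u}$ for the number of
occurrences of $u$ as a subsequence of $x$. These numbers for $|u|=k$
make up the $k$-deck of $x$. If $|x|\ge k$, they determine the
corresponding numbers for $|u|<k$ \cite{MMSSS}.
\par
The original deck problem asks for the least $k$ such that the $k$-deck
determines every word of length $n$. This is $O(\sqrt n)$ by work of
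Krasikov and Roditty \cite{KR}, and $\exp(\Omega(\sqrt{\log n}))$ by work
of Dud\'\i k and Schulman \cite{DS}; see \cite{A} for a recent account.
The upper bounds of \cite{KR} and \cite{S} come from the fact that equal
decks force equal power sums.
\par
Recall that a solution of the Prouhet--Tarry--Escott problem of degree
$m$ and size $s$ is a pair of different multisets of integers
$\{\alpha_1,\dots,\alpha_s\}$, $\{\beta_1,\dots,\beta_s\}$ with
\[
\alpha_1^j+\dots+\alpha_s^j=\beta_1^j+\dots+\beta_s^j,\qquad 1\le j\le m .
\]
Let $P(m)$ be the least size of a solution, and $P^*(m)$ the least size
of one whose $2s$ entries are distinct. Then
\begin{equation}
\label{pte}
m+1\le P(m)\le P^*(m)\le\frac{m(m+1)}2+1 .
\end{equation}
The first inequality follows from Newton's identities. The last is the
classical pigeonhole bound: for fixed $s$, the $\binom Ns$ subsets of
$\{1,\dots,N\}$ of size $s$ give only $O(N^{m(m+1)/2})$ vectors of power
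sums. Solutions of size $m+1$ with distinct entries are known for
$m\le 9$ and $m=11$ (see \cite[Ch. 11]{Bo} and \cite{BLP}).
\par
Gabrys and Milenkovic \cite{GM} introduced the hybrid deck problem, in
which one also knows a long subsequence. Let $f(n,t)$ be the least $k$
such that a word of length $n$ is determined by its $k$-deck together with
any one word obtained from it by deleting $t$ letters $a$. They proved
that $f(n,t)\le t+1$, and gave a lower bound logarithmic in $t$. For
large $n$, the pairs constructed in \cite{DS} improve the latter to
$\exp(\Omega(\sqrt{\log t}))$. Our first result is the following.
\begin{thm}
\label{hybrid}
For every $t\ge1$ and all sufficiently large $n$,
\[
f(n,t)=\min\{k\ge 1 : P(k-1)>t\} .
\]
In particular $\sqrt{2t}<f(n,t)\le t+1$ for such $n$, with equality on
the right if $t\le 10$ or $t=12$.
\end{thm}
There is a parallel question for substitutions. Let $h(k)$ be the least
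Hamming distance between two different words of the same length $n\ge k$
that have equal $k$-decks. Krishnamurthy, Mazumdar, McGregor and Pal
\cite{KMMP} showed that $h(k)\ge 2k$, while \cite{DS} gives
$h(k)\le\exp(O(\log^2k))$.
\begin{thm}
\label{hamming}
For every $k\ge 1$ we have $h(k)=2P^*(k-1)$. In particular
$h(k)\le k^2-k+2$, and $h(k)=2k$ if $k\le10$ or $k=12$.
\end{thm}
The relevance of the Prouhet--Tarry--Escott problem to statistics that are
linear in the letters of a word is well known \cite{DS,GSZ,KR}. The
point here is that the remaining statistics in the deck, of which there
are exponentially many, impose no further condition. The construction of
\cite{DS} cancels them by repeated substitution into templates, and each
substitution multiplies the number of places where the two words may
differ. We fix those places at the outset, and cancel the nonlinear terms
by altering the part that the two words have in common.
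\par
Our results leave two things open. They identify $f$ and $h$ with
arithmetic functions whose growth, between the bounds (\ref{pte}), is
itself unknown. Also, the words we construct are very long, so we obtain
no new bound for the original deck problem.
\par
In \S2 we translate equality of decks into a congruence in the free
group. In \S3 we use the exponential map to lift any identity between
power sums to a free nilpotent group. The elements that occur there
involve inverses, and in \S4 we show how to replace them by words.
Finally, \S5 contains the proofs of Theorems \ref{hybrid} and
\ref{hamming}, together with sharp results on run lengths and on arrays.

\section{The Magnus expansion}
Fix $k\ge1$. Let $F$ be the free group on $a,b$; a ``word'' always means
an element of $F$ that involves no inverses. Let $\mu$ be the Magnus
homomorphism, given by $\mu(a)=1+A$ and $\mu(b)=1+B$, from $F$ to the
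units of the ring $\Z\langle A,B\rangle$ modulo terms of degree greater
than $k$ (see \cite[Ch. 5]{MKS}). We write $g\equiv g'$ if
$\mu(g)=\mu(g')$. The coefficients of $\mu(x)$ for a word $x$ are the
numbers $\binom xu$ with $|u|\le k$. Thus two words of the same length
$n\ge k$ have equal $k$-decks if and only if they are congruent.
\par
For $1\le j\le k+1$, let $F_j$ be the normal subgroup of those $g$ for
which $\mu(g)-1$ has no terms of degree less than $j$. Then $F/F_{k+1}$
is nilpotent of class at most $k$, and $F_2$ consists of the elements in
which both exponent sums vanish. For $j\le k$ and $g\in F_j$, we call the
part of $\mu(g)$ of degree $j$ the leading term of $g$. Taking leading
terms is a homomorphism from $F_j$ to $\Z^{2^j}$. It has kernel $F_{j+1}$
and is invariant under conjugation by $F$.
\par
We need the following standard fact, which goes back to Mal'cev \cite{M}.
\begin{prop}
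\label{ore}
Every element of $F$ is congruent to $qp^{-1}$ for some words $p,q$.
\end{prop}
\begin{proof}
Let $u,v$ be words. The $2^m$ products of $m$ factors, each equal to $u$
or $v$, have length $O(m)$, so the number of their images under $\mu$ is
bounded by a polynomial in $m$. Hence for large $m$ two different
sequences of factors give congruent products. After cancelling their
common initial factors we have $us\equiv vs'$ for some words $s,s'$, i.e.,
$v^{-1}u\equiv s's^{-1}$. It follows that the classes of the elements
$qp^{-1}$ are closed under multiplication, and they include the classes of
$a^{\pm1}$ and $b^{\pm1}$.
\end{proof}

\section{Identities in free nilpotent groups}
By a relation of order $k$ we mean integers $t_1<\dots<t_d$, $d\ge1$,
together with integers $\xi_i\ne\eta_i$ for $1\le i\le d$, such that
\begin{equation}
\label{rel}
\sum_{i=1}^d(\xi_i-\eta_i)t_i^j=0,\qquad 0\le j<k .
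\end{equation}
Since Vandermonde determinants are nonzero, this forces $d\ge k+1$.
\par
Let $\g$ be the free Lie algebra over $\Q$ on $T,X$, modulo terms of
degree greater than $k$, and put $\g'=[\g,\g]$. Let $G=\exp\g$, with
multiplication given by the Baker--Campbell--Hausdorff formula, and let
$\Ga$ be the subgroup generated by $c=\exp T$ and $\de=\exp X$. We use
two classical facts (see \cite{H} and \cite[Ch. 5]{MKS}). First, $\Ga$ is
the free nilpotent group of class $k$ on $c,\de$. Second, there are
elements $\gamma_1,\dots,\gamma_r$ of $[\Ga,\Ga]$, namely the basic
commutators of weights $2,\dots,k$, such that every $Y\in\g'$ satisfies
\begin{equation}
\label{coord}
\exp Y=\exp(m_1\log\gamma_1)\cdots\exp(m_r\log\gamma_r)
\end{equation}
for unique rationals $m_1,\dots,m_r$, and these are polynomial functions
of $Y$ with rational coefficients.
\begin{thm}
\label{lift}
For every relation of order $k$ there are a positive integer $M$ and
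elements $z_1,\dots,z_{d-1}\in[\Ga,\Ga]$ such that the elements
$g_i=z_ic^{M(t_{i+1}-t_i)}$ satisfy
\begin{equation}
\label{ident}
\de^{\xi_1}g_1\de^{\xi_2}\cdots g_{d-1}\de^{\xi_d}=
\de^{\eta_1}g_1\de^{\eta_2}\cdots g_{d-1}\de^{\eta_d} .
\end{equation}
\end{thm}
\begin{proof}
We first work over $\Q$. Put $X_l=(\ad T)^lX$, so that $X_k=0$, and let
$\n$ be the subalgebra generated by $X_0,\dots,X_{k-1}$. It is stable
under $\ad T$, so it is the ideal generated by $X$ and contains $\g'$.
Let $\n=\n_1\supset\n_2\supset\cdots$ be its lower central series, and put
$N_j=\exp\n_j$. Then $N_{k+1}=1$, the group $N_j/N_{j+1}$ is central in
$N_1/N_{j+1}$, and the logarithm identifies it with $\n_j/\n_{j+1}$. Set
\[
X(t)=\log(c^t\de c^{-t})=\sum_{l=0}^{k-1}\frac{t^l}{l!}X_l .
\]
We claim that, for $j\ge2$,
\begin{equation}
\label{onto}
\n_j=\n_{j+1}+\sum_{i=1}^d\,[\n_{j-1}\cap\g',X(t_i)] .
\end{equation}
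Since $d\ge k$, the $X(t_i)$ span the same space as $X_0,\dots,X_{k-1}$,
so we may use the latter in their place. If $j\ge3$ then
$\n_{j-1}\subset\g'$, and the claim holds because the $X_l$ generate $\n$.
If $j=2$, it holds because $\n_2$ is spanned modulo $\n_3$ by the brackets
$[X_m,X_l]$ with $m>l\ge0$, and $X_m\in\g'$ for $m\ge 1$.
\par
Given elements $s_i\in(\exp\g')c^{t_i}$, put $\de_i=s_i\de s_i^{-1}$ and
\[
R=\left(\de_1^{\xi_1}\cdots\de_d^{\xi_d}\right)
\left(\de_1^{\eta_1}\cdots\de_d^{\eta_d}\right)^{-1} .
\]
As $\g'\subset\n$, we have $\log\de_i\in X(t_i)+\n_2$. Eq. (\ref{rel})
says that $\sum_i(\xi_i-\eta_i)X(t_i)=0$, so $R\in N_2$.
\par
Suppose the $s_i$ have been chosen so that $R\in N_j$, where
$2\le j\le k$. Replace $s_i$ by $(\exp Y_i)s_i$, with
$Y_i\in\n_{j-1}\cap\g'$. Modulo $N_{j+1}$, this multiplies $\de_i$ by the
central element $\exp[Y_i,X(t_i)]$. Hence it changes $\log R$ modulo
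$\n_{j+1}$ by
\[
\sum_{i=1}^d(\xi_i-\eta_i)[Y_i,X(t_i)] .
\]
Since $\xi_i\ne\eta_i$, Eq. (\ref{onto}) lets us choose the $Y_i$ so that
the new $R$ lies in $N_{j+1}$. By induction we obtain $Z_i\in\g'$ such
that $R=1$ for $s_i=(\exp Z_i)c^{t_i}$.
\par
It remains to clear denominators. Let $\theta_M$ be the endomorphism of
$\g$ with $\theta_M(T)=MT$ and $\theta_M(X)=X$. The induced endomorphism
of $G$ fixes $\de$, so we also have $R=1$ for
\[
s_i=(\exp\theta_M(Z_i))c^{Mt_i} .
\]
The coordinates (\ref{coord}) of $\theta_M(Z_i)$ are polynomials in $M$
with rational coefficients. They vanish at $M=0$, since $\theta_0$ kills
$\g'$. Thus they are all integers for some positive integer $M$, and for
this $M$ we have $s_i\in[\Ga,\Ga]c^{Mt_i}$. The elements
$g_i=s_i^{-1}s_{i+1}$ now have the required form. The left-hand side of
Eq. (\ref{ident}) is $s_1^{-1}\de_1^{\xi_1}\cdots\de_d^{\xi_d}s_d$, and
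similarly for the right-hand side, so the conclusion follows from $R=1$.
\end{proof}

\section{Removing inverses}
We want to substitute a word for $c$ in Theorem \ref{lift} in such a way
that each $g_i$ becomes congruent to a word. Proposition \ref{ore} is not
enough for this, since $z_i$ depends on the word substituted. We shall
construct long words that can absorb any sufficiently small element of
$F_2$, and then check that the $z_i$ are small.
\par
Let $L\ge2$ be a power of 2; all implied constants in this section are
independent of $L$. Define a submultiplicative norm on truncated series by
\[
\Bigl\|\sum_w f_ww\Bigr\|=\sum_w|f_w|L^{-|w|},
\]
where $w$ runs over the monomials of degree at most $k$, and put
$\nu(g)=\|\mu(g)-1\|$ for $g\in F$. Then
\begin{equation}
\label{prod}
1+\nu(gg')\le(1+\nu(g))(1+\nu(g')),\qquad
\nu(g^{-1})\le\sum_{j=1}^k\nu(g)^j .
\end{equation}
The images of $a^{\pm1}$ and $b^{\pm1}$ have norm at most $(1-1/L)^{-1}$.
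So if $w$ is a word of length $O(L)$, then $\mu(w)$ and $\mu(w^{-1})$ have
bounded norm, and
\begin{equation}
\label{conj}
\nu(w^{\pm1}gw^{\mp1})=O(\nu(g)) .
\end{equation}
Call an element $z\in F$ depending on $L$ small if $\nu(z)=O(1/L)$. Any
element independent of $L$ is small. By (\ref{prod}), inverses of small
elements and products of boundedly many small elements are small.
\par
The next proof uses an expansion in digits, much as in the computation of
the growth of a nilpotent group \cite{Ba}.
\begin{prop}
\label{absorb}
There are words $W_L$ of length $O(L)$, each containing $b$, with the
following property. If $z\in F_2$ is small, then $zW_L$ is congruent to a
word for all sufficiently large $L$.
\end{prop}
\begin{proof}
For $2\le j\le k$ choose a finite set $B_j\subset F_j$ whose leading terms
form a basis of the lattice of all leading terms of elements of $F_j$. By
Proposition \ref{ore} we may assume that each $\beta\in B_j$ equals
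$q_\beta p_\beta^{-1}$ for words $p_\beta,q_\beta$. These two words have
the same length, since $\beta\in F_2$.
\par
Let $\si_\la$ be the endomorphism $a\mapsto a^\la$, $b\mapsto b^\la$ of
$F$, where $1\le\la\le L$. On Magnus expansions it acts by the
substitution $A\mapsto(1+A)^\la-1$, $B\mapsto(1+B)^\la-1$. The
substituted series have linear terms $\la A$, $\la B$ and norm at most
$2\la/L$. Hence, for $\beta\in B_j$, the element $\si_\la(\beta)$ lies in
$F_j$, its leading term is $\la^j$ times that of $\beta$, and
\begin{equation}
\label{dil}
\nu(\si_\la(\beta)^{\pm1})=O(\la^j/L^j)
\end{equation}
uniformly in $\la$.
\par
For each $j$, each $\beta\in B_j$ and each $\la\in\{1,2,4,\dots,L\}$, take
$2^j$ copies of $\si_\la(p_\beta)$ and $2^j$ copies of $\si_\la(q_\beta)$.
Call these the blocks of degree $j$, type $\beta$ and scale $\la$. Let
$W_L$ be the concatenation of all the blocks in any order, followed by the
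letter $b$. Its length is $O(L)$. To switch a block is to replace
$\si_\la(p_\beta)$ by $\si_\la(q_\beta)$ or the reverse. This preserves
the length of the word, and multiplies the word on the left by
\begin{equation}
\label{switch}
w\si_\la(\beta)^{\pm1}w^{-1},
\end{equation}
where $w$ is the prefix that precedes the block.
\par
Let $\beta\in B_j$, and let $r$ be an integer with $|r|\le L^j$. Expanding
$|r|$ in base $2^j$ gives
\[
|r|=\sum_{\la\in\{1,2,4,\dots,L\}}r_\la\la^j,\qquad 0\le r_\la<2^j .
\]
Provided the blocks of type $\beta$ are still untouched, we can switch
$r_\la$ of them at each scale $\la$, in the direction given by the sign of
$r$. The product $e$ of the resulting factors (\ref{switch}) lies in
$F_j$, and its leading term is $r$ times that of $\beta$. By
(\ref{prod}), (\ref{conj}) and (\ref{dil}),
\begin{equation}
\label{cost}
\nu(e)\le\exp\Bigl(O\Bigl(\sum_\la r_\la\la^j/L^j\Bigr)\Bigr)-1
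=O(|r|/L^j) .
\end{equation}
\par
We now show by induction on $j$, $2\le j\le k+1$, that for large $L$
\[
zW_L=z'W',
\]
where $z'\in F_j$ is small and $W'$ is obtained from $W_L$ by switching
blocks of degree less than $j$. For $j=2$ there is nothing to prove.
Suppose the assertion holds for some $j\le k$. Since $z'$ is small, its
leading term has coefficients $O(L^{j-1})$. Its integer coordinates
$r_\beta$ in the basis given by $B_j$ are therefore also $O(L^{j-1})$, and
so $|r_\beta|\le L^j$ for large $L$. Apply the preceding paragraph to each
$\beta\in B_j$ with $r=r_\beta$. We obtain a word $W''=eW'$, where
$e\in F_j$ has the same leading term as $z'$ and is small by
(\ref{cost}). Then $zW_L=(z'e^{-1})W''$, and $z'e^{-1}\in F_{j+1}$ is
small. This completes the induction, and the case $j=k+1$ is the
proposition.
\end{proof}
Combining this with Theorem \ref{lift} gives the result from which all our
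applications follow.
\begin{thm}
\label{main}
Suppose given a relation of order $k$, a word $u$ (possibly empty), and an
element $v\in F$. Then there are words $w_1,\dots,w_{d-1}$, each
containing $b$, such that
\[
(uv^{\xi_1})w_1(uv^{\xi_2})\cdots w_{d-1}(uv^{\xi_d})\equiv
(uv^{\eta_1})w_1(uv^{\eta_2})\cdots w_{d-1}(uv^{\eta_d}) .
\]
\end{thm}
\begin{proof}
Take $M$ and the $z_i$ from Theorem \ref{lift}, and put
$m_i=M(t_{i+1}-t_i)\ge1$. Since $z_i\in[\Ga,\Ga]$, we can write it as a
product of elements $c^l\de^{\pm1}c^{-l}$ in which the exponents of $\de$
sum to zero. Fix such an expression, and let $\tilde z_i\in F$ be the
result of substituting $W_Lu$ for $c$ and $v$ for $\de$. Then
$\tilde z_i\in F_2$. Neither the expression nor $v$ depends on $L$, so
$\tilde z_i$ is small by (\ref{prod}) and (\ref{conj}).
\par
By Proposition \ref{absorb} we can fix $L$ so that each $\tilde z_iW_L$ is
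congruent to a word $W_i'$. This word has the same number of letters $b$
as $W_L$. Put $w_i=W_i'(uW_L)^{m_i-1}$, so that
\[
w_iu\equiv\tilde z_i(W_Lu)^{m_i} .
\]
Since $\Ga$ is free nilpotent of class $k$, the substitution defines a
homomorphism $\Ga\to F/F_{k+1}$, and it sends $g_i$ to the class of
$w_iu$. Apply it to Eq. (\ref{ident}) and multiply on the left by $u$.
\end{proof}

\section{Applications}
Each result below has an easy half, which says that equal decks give a
relation of order $k$. For deletions and substitutions this is the
power-sum argument of \cite{GM} and \cite{KMMP}, and we include it for
completeness. The other half comes from a choice of $u$ and $v$ in
Theorem \ref{main}.

\subsection{The hybrid deck problem}
\begin{proof}[Proof of Theorem \ref{hybrid}]
Suppose $x$ and $y$ are different words, each obtained from a word $w$ by
inserting $t$ letters $a$. Let $\alpha_i$ be the number of letters $b$
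that precede the $i$th inserted letter of $x$, and define $\beta_i$ in the
same way for $y$. The multisets $\{\alpha_i\}$ and $\{\beta_i\}$ differ,
since together with $w$ they determine $x$ and $y$. Now
\begin{equation}
\label{moments}
\binom{x}{b^ja}-\binom{y}{b^ja}=
\sum_{i=1}^t\binom{\alpha_i}{j}-\sum_{i=1}^t\binom{\beta_i}{j} .
\end{equation}
If $x\equiv y$, this vanishes for $0\le j<k$, so $P(k-1)\le t$.
\par
Conversely, suppose $s=P(k-1)\le t$. The two multisets in a solution of
degree $k-1$ and size $s$ are disjoint, by minimality. Let
$t_1<\dots<t_d$ be the integers that occur in them, and let $\xi_i,\eta_i$
be the respective multiplicities of $t_i$. This is a relation of order
$k$. Theorem \ref{main}, with $u$ empty and $v=a$, gives congruent words
\begin{equation}
\label{pair}
x=a^{\xi_1}w_1a^{\xi_2}\cdots w_{d-1}a^{\xi_d},\qquad
y=a^{\eta_1}w_1a^{\eta_2}\cdots w_{d-1}a^{\eta_d} .
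\end{equation}
They differ, because $\xi_1\ne\eta_1$ and $w_1$ contains $b$. For every
$r\ge0$ the words $xa^{t-s}b^r$ and $ya^{t-s}b^r$ are also different and
congruent, and each becomes $w_1\cdots w_{d-1}b^r$ on deleting $t$ letters
$a$. Hence $f(n,t)>k$ for all large $n$.
\par
This proves that $f(n,t)=k_0$ for large $n$, where $k_0$ is the least $k$
with $P(k-1)>t$. By (\ref{pte}) we have $k_0(k_0-1)/2\ge t$ and
$k_0\le t+1$. Since $P$ is nondecreasing, $k_0=t+1$ exactly when
$P(t-1)=t$, which holds for $t\le10$ and $t=12$.
\end{proof}
\begin{remark}
If letters of both kinds may be deleted, the lower bound of Theorem
\ref{hybrid} still applies. We do not know whether in that case $k$ can be
bounded in terms of $t$ alone.
\end{remark}

\subsection{Run lengths}
Every word is uniquely of the form $a^{n_0}ba^{n_1}\cdots ba^{n_s}$ with
$n_i\ge0$; call the $n_i$ its gaps. Congruent words have equally many
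gaps. If we count the gaps that are changed, rather than the letters, no
Diophantine question remains.
\begin{cor}
Two different congruent words differ in at least $k+1$ gaps, and for every
$k\ge1$ there is such a pair that differs in exactly $k+1$ gaps.
\end{cor}
\begin{proof}
Let $n_i$ and $n_i'$ be the gaps. As in Eq. (\ref{moments}),
$\sum_i(n_i-n_i')\binom ij=0$ for $0\le j<k$. So the indices with
$n_i\ne n_i'$ support a relation of order $k$, and there are at least
$k+1$ of them.
\par
For the converse take $d=k+1$ and $t_i=i-1$, and choose $\xi_i,\eta_i\ge0$
with $\xi_i-\eta_i=(-1)^i\binom{k}{i-1}$. Eq. (\ref{rel}) holds, since the
$k$th difference of a polynomial of degree less than $k$ is zero. Each
$w_i$ contains $b$, so the words (\ref{pair}) differ in exactly $k+1$ gaps.
\end{proof}

\subsection{Hamming distance}
\begin{proof}[Proof of Theorem \ref{hamming}]
Let $I(x)$ be the set of positions of the letter $b$ in $x$. Then
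\[
\sum_{|w|=j}\binom{x}{wb}=\sum_{i\in I(x)}\binom{i-1}{j} .
\]
So if $x\equiv y$ and $x\ne y$, the sets $I(x)\setminus I(y)$ and
$I(y)\setminus I(x)$ form a solution of degree $k-1$ with distinct
entries. Thus $h(k)\ge2P^*(k-1)$.
\par
Conversely, such a solution of size $P^*(k-1)$ is a relation of order $k$
with $d=2P^*(k-1)$ and $\{\xi_i,\eta_i\}=\{0,1\}$ for all $i$. Apply
Theorem \ref{main} with $u=a$ and $v=a^{-1}b$. Since $uv^0=a$ and
$uv^1=b$, the two sides are words at Hamming distance exactly $d$. The
remaining assertions follow from (\ref{pte}) and the known solutions.
\end{proof}
\begin{remark}
Taking $u=ab$ and $v=(ab)^{-1}ba$ instead gives different words with equal
$k$-decks that are related by at most $k^2-k+2$ transpositions of adjacent
letters.
\end{remark}

\subsection{Arrays}
The $k$-deck of an $r$-dimensional array of side $n\ge k$, with entries in
$\{a,b\}$, is the multiset of subarrays obtained by keeping $k$ indices in
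each direction. The case $r=2$ was studied in \cite{KLS}, from which we
take the linear statistics used below.
\begin{cor}
For every $r\ge1$, the least number of entries in which two different
$r$-dimensional arrays with equal $k$-decks can differ is $2P^*(k-1)$.
\end{cor}
\begin{proof}
Take words $x,y$ that attain the bound in Theorem \ref{hamming}. Write
each along the line $i_2=\dots=i_r=1$ of an array whose other entries are
$a$. The $k$-deck of the array is determined by that of the word, so this
gives the upper bound.
\par
For the lower bound, put $\phi_l(i)=\binom{i-1}{l-1}\binom{n-i}{k-l}$ for
$1\le l\le k$. The number of subarrays with $b$ in position
$(l_1,\dots,l_r)$ is the sum of $\phi_{l_1}(i_1)\cdots\phi_{l_r}(i_r)$ over
the positions $(i_1,\dots,i_r)$ of $b$ in the array. Since $\phi_l$
vanishes at $1,\dots,l-1$ but not at $l$, the $\phi_l$ are a basis for the
polynomials of degree less than $k$. Hence the deck determines the sum,
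over the same positions, of $(i_1+ni_2+\dots+n^{r-1}i_r)^j$ for
$0\le j<k$. The linear form takes different values at different positions.
Its values at the entries where two arrays with equal decks differ are
therefore a solution of degree $k-1$ with distinct entries.
\end{proof}

\end{document}
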